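\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Remark,sibling=theorem]{remark}
\newtheorem{maintheorem}{Main Result}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Ev}{\mathbb{E}}
\newcommand{\Pv}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmix}{t_{\mathsf{mix}}}
\newcommand{\thit}{t_{\mathsf{hit}}}
\newcommand{\tcov}{t_{\mathsf{cov}}}
\DeclareMathOperator{\var}{Var}

\title{Random Walks on Dynamic Graphs:\\ Sharp Hitting Times and Tight Cover Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
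\maketitle

\begin{abstract}
We study random walks on sequences of connected $n$-vertex graphs with a common stationary distribution. Sauerwald and Zanetti bounded the maximum hitting time of the lazy walk by $O(n^3\log n)$, and Shimizu and Shiraga improved this to $O(n^3)$. We determine the worst case asymptotically: it is $\frac{4}{27}n^3+O(n^{8/3})$ for the simple walk, and twice that for the lazy walk. To leading order, therefore, no such sequence is worse than the static lollipop graph. Along the way, we remove the laziness assumption from the known bounds on hitting times.

Cover times behave differently. We show that the worst-case cover time is $\Theta(n^3\log n)$ in general and $\Theta(n^2\log n)$ for regular graphs, where it is attained by a sequence of cycles. Both values exceed the static worst case by a logarithmic factor.
\end{abstract}

\section{Introduction}

\textbf{Problem and Motivation.}
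A dynamic graph is a sequence $\calG=\{G^{(t)}\}_{t=1}^\infty$ of graphs on one set of $n$ vertices, fixed before the walk starts. At step $t$, the \emph{simple} walk moves to a uniformly random neighbour in $G^{(t)}$. The \emph{lazy} walk does so with probability $1/2$ and otherwise stays put. Avin, Kouck\'y and Lotker~\cite{AKL} discovered that hitting times can be exponential even if every graph is connected. They become polynomial if the graphs also share a stationary distribution $\pi$. We call a sequence of connected graphs with a common stationary distribution \emph{admissible}.

For static graphs the worst case is well understood. Brightwell and Winkler~\cite{BW} proved that the largest hitting time of the simple walk is $(\frac4{27}+o(1))n^3$, attained by a lollipop, that is, a clique with a path attached. Feige~\cite{Feige} proved the same bound for the cover time, and regular graphs have cover time $O(n^2)$~\cite{KLNS}. We ask how much an adversary gains by replacing a static graph with an admissible sequence.

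The main theorem of Sauerwald and Zanetti~\cite[Main Result~1]{SZ} shows that the gain in hitting time is at most logarithmic. Let $\pi_*=\min_x\pi(x)$ and let $m^*$ be the largest number of edges. For the lazy walk, their theorem gives
\begin{equation}\label{eq:SZ}
\tmix(\calG)=O\Bigl(\frac n{\pi_*}\Bigr),\qquad
\Bigl|\frac{p^{[0,t]}_{u,v}}{\pi(v)}-1\Bigr|\lesssim\frac{m^*}{t}+\frac1{\pi_*\sqrt t},\qquad
\thit(\calG)=O\Bigl(\frac{n\log n}{\pi_*}\Bigr),
\end{equation}
and $\thit(\calG)=O(n^2)$ for regular graphs. Shimizu and Shiraga~\cite{SS} then proved that the hitting time of the lazy walk is at most a constant times the largest static hitting time in the sequence. This gives $O(n^3)$ for the hitting time and $O(n^3\log n)$ for the cover time. For regular graphs, both papers bound the cover time by $O(n^2\log n)$. To our knowledge these are the best bounds to date. They leave open whether the adversary can gain a constant factor in the hitting time, and whether it can gain an unbounded factor in the cover time.

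\medskip
\textbf{Our Results.}
We answer both questions. For the hitting time, the adversary gains nothing to leading order.

\begin{maintheorem}[restated, see Theorem~\ref{thm:sharp}]\label{main:sharp}
For every admissible sequence $\calG$ on $n$ vertices,
\[
\thit(\calG)\le \tfrac{4}{27}n^3+O(n^{8/3})\ \text{ for the simple walk},\qquad
\thit(\calG)\le \tfrac{8}{27}n^3+O(n^{8/3})\ \text{ for the lazy walk}.
\]
Both leading constants are best possible.
\end{maintheorem}

The hypotheses on $\calG$ are exactly those of~\cite{SZ}. In particular, the graphs may be bipartite and may have different numbers of edges. A comparison with the static walks that loses a constant factor cannot give this result. Our proof rests on a trade-off. A graph can keep the walk far from stationarity only if its high-degree vertices split into nearly separate clusters. Such a graph has fewer edges and hence smaller commute times, and we show that this loss always outweighs the delay.

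The starting point is an inequality for one step of the walk, which applies effective resistances to the distributions before and after the step simultaneously. This view of a step needs no laziness, and it lets us extend all three parts of~\eqref{eq:SZ}. Write $Z=\sum_x1/\pi(x)$. Then $Z\le n/\pi_*$, and $Z=n^2$ for regular graphs.

\begin{maintheorem}[restated, see Theorem~\ref{thm:general}]\label{main:general}
Let $\calG$ be admissible. The following hold for both the simple and the lazy walk, where for the simple walk parts 1 and 2 assume that no graph in $\calG$ is bipartite:
\begin{enumerate}\itemsep0pt
\item $\tmix(\calG)=O(Z)$,
\item $\bigl|p^{[0,t]}_{u,v}/\pi(v)-1\bigr|\lesssim\min\bigl\{Z/t,\ 1/(\pi_*\sqrt t)\bigr\}$,
\item $\thit(\calG)\le5Z$ for the simple walk, and $\thit(\calG)\le10Z$ for the lazy walk.
\end{enumerate}
\end{maintheorem}

\begin{remark}
For the lazy walk, the order $O(Z)$ in parts 1 and 3 also follows by combining~\cite{SS} with the static bound of Coppersmith, Feige and Shearer~\cite{CFS}. The new case is the simple walk. For it, the hitting time bound of~\cite{SS} contains the separation time, which can be infinite. On a dynamic graph laziness is more than a change of clock, because a lazy walk skips a random half of the graphs. So bounds for the lazy walk do not automatically pass to the simple walk.
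\end{remark}

For the cover time, the adversary gains the whole logarithmic factor.

\begin{maintheorem}[restated, see Corollary~\ref{cor:cover}]\label{main:cover}
For both walks, the worst-case cover time of an admissible sequence on $n$ vertices is $\Theta(n^3\log n)$. For sequences of connected regular graphs it is $\Theta(n^2\log n)$, and the lower bound holds for a sequence of cycles.
\end{maintheorem}

The lower bounds are the new part. They show that the theorems of~\cite{Feige,KLNS} fail for admissible sequences, even in order of magnitude. In the construction, about $\sqrt n$ pairs of distant vertices exchange places at rare and independent random times. Each pair then has its own chance of keeping one vertex out of the way of the walk.

\medskip
\textbf{Further Related Work.}
Several of our tools come from earlier work. Bounding the decay of an $\ell_2$-norm by a Nash-type inequality is the method of~\cite{SZ,SS}, and integrating such an inequality is familiar from the spectral profile~\cite{GMT}. The $\ell_2$-norm of a walk killed at its target is used in~\cite{SS}, and by Oliveira and Peres~\cite{OP} for moving targets. Lemma~\ref{lem:resistance} refines the argument of~\cite{CFS}, which combines Foster's theorem with a lower bound on the resistance of an edge.

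There are two earlier examples concerning cover times. Sauerwald and Zanetti~\cite{SZ} give a regular sequence with hitting time $\Theta(n)$ and cover time $\Theta(n^2)$. Shimizu and Shiraga~\cite{SS} observe that their $O(n^2\log n)$ bound for the \emph{Metropolis} walk is attained on a static graph. Neither example exceeds the corresponding static worst case.

For static regular graphs, Zhu~\cite{Zhu} recently proved the sharp hitting and commute time bounds conjectured by Aldous and Fill. We do not determine the leading constant for regular sequences. Walks whose stationary distribution changes over time are studied in~\cite{SCZ,CSZ}.

\section{Notation and preliminaries}\label{sec:notation}

All graphs are undirected, connected, and without loops or multiple edges. Their vertex set is $V$, with $|V|=n\ge2$. For a graph $G$ we write $m$ for its number of edges, $d_x$ for the degree of $x$, and $\delta$ for the minimum degree. Its stationary distribution is $\pi(x)=d_x/(2m)$. Within an admissible sequence $\pi$ is fixed, so each graph satisfies
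\begin{equation}\label{eq:scale}
2m=\delta/\pi_*\qquad\text{and}\qquad d_x=\delta\,\pi(x)/\pi_* .
\end{equation}
Unless we say otherwise, the walk $(X_t)_{t\ge0}$ is the simple walk, and $P$ and $P^{(t)}$ are its transition matrices on $G$ and $G^{(t)}$. The step from $X_{t-1}$ to $X_t$ uses $G^{(t)}$. The symbols $\lesssim$ and $O(\cdot)$ hide absolute constants.

We use the inner product $\langle f,g\rangle=\sum_x\pi(x)f(x)g(x)$ and its norm $\|f\|$. The matrix $P$ is self-adjoint for this inner product. Let $p^{[0,t]}_{u,v}=\Pv_u[X_t=v]$. As in~\cite{SZ}, $\tmix(\calG)$ is the least $t$ such that $\|p^{[0,t]}_{u,\cdot}/\pi-1\|\le1/3$ for all $u$. With $\tau_w=\min\{t\ge0:X_t=w\}$, we set
\[
\thit(\calG)=\max_{u,w}\Ev_u\tau_w,\qquad \tcov(\calG)=\max_u\Ev_u\bigl[\max_w\tau_w\bigr].
\]

For a static graph $G=(V,E)$, let $R_{uv}$ be the effective resistance and $C_{uv}$ the commute time of the simple walk. The Dirichlet form is
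\[
\calE(h,h)=\frac12\sum_{x,y}\pi(x)P(x,y)\bigl(h(x)-h(y)\bigr)^2 .
\]
We use the following classical facts; see~\cite[Chapter~3]{AF} and~\cite[Chapters~9 and~10]{LP}. The resistance is a metric, it is at most the graph distance, and it cannot increase when vertices are identified. The commute time is $C_{uv}=2mR_{uv}$. Foster's theorem states that $\sum_{\{x,y\}\in E}R_{xy}=n-1$. Dirichlet's principle states that, for every $h\colon V\to\mathbb R$,
\begin{equation}\label{eq:dirichlet}
\bigl(h(u)-h(v)\bigr)^2\le R_{uv}\sum_{\{x,y\}\in E}\bigl(h(x)-h(y)\bigr)^2=C_{uv}\,\calE(h,h).
\end{equation}
We also use the fact that a vertex has at most three neighbours on any shortest path.

Hitting time bounds pass from the simple walk to the lazy walk by a standard argument.

\begin{lemma}\label{lem:lazy}
If $\Ev_u\tau_w\le H$ for the simple walk on every subsequence of $\calG$, then $\Ev_u\tau_w\le2H$ for the lazy walk on $\calG$.
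\end{lemma}
\begin{proof}
Let $\xi_t\in\{0,1\}$ indicate that the lazy walk moves at step $t$. Given all the $\xi_t$, its moves form a simple walk on a subsequence of $\calG$. Hence $\Ev_u\sum_{t\ge1}\xi_t\one_{\{\tau_w\ge t\}}\le H$. Since $\xi_t$ is independent of $\{\tau_w\ge t\}$, the left-hand side equals $\frac12\Ev_u\tau_w$.
\end{proof}

\section{Worst-case bounds without laziness}\label{sec:general}

Fix an admissible sequence, a target $w$, and a starting vertex $u\ne w$. We follow the likelihood ratio of the walk killed at $w$:
\[
f_t(x)=\frac{\Pv_u[X_t=x,\ \tau_w>t]}{\pi(x)},\qquad a_t=\|f_t\|^2 .
\]
By reversibility, $f_t$ is obtained from $P^{(t)}f_{t-1}$ by setting the value at $w$ to zero.

For a lazy walk, the drop in the squared norm is at least the Dirichlet form of $f_{t-1}$. This fails for the simple walk. The next lemma uses the Dirichlet form of $(f_{t-1}^2+f_t^2)^{1/2}$ in its place.

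\begin{restatable}{lemma}{lemstep}\label{lem:step}
Let $G$ be a graph and let $K\ge1+\max_xC_{xw}$. Let $f\ge0$ satisfy $f(w)=0$ and $\Ev_\pi f\le1$. Let $g$ equal $Pf$ on $V\setminus\{w\}$, with $g(w)=0$. Put $a=\|f\|^2$ and $D=\|f\|^2-\|g\|^2$. Then
\[
D=\sum_{x,y}\pi(x)P(x,y)\bigl(f(x)-g(y)\bigr)^2
\qquad\text{and}\qquad
KD\ge\max\{2a,\|f\|_\infty^2\}\ge\max\{2a,a^2\}.
\]
\end{restatable}

A lower bound on the decay of $a_t$ translates directly into a hitting time bound, with no need to wait for the walk to mix.

\begin{restatable}{lemma}{lemsum}\label{lem:sum}
Let $\psi\colon(0,\infty)\to(0,\infty)$ be such that $F(x)=\min\{1,\sqrt x\}/\psi(x)$ is non-increasing. If $a_t-a_{t+1}\ge\psi(a_t)$ whenever $a_t>0$, then $\Ev_u\tau_w\le\int_0^\infty F(x)\,dx$.
\end{restatable}

We also need a bound on resistances in terms of degrees. Its constants will matter in Section~\ref{sec:sharp}. Define
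\[
\omega(1)=\omega(2)=1,\qquad \omega(d)=\frac{8}{3(d+1)}\quad\text{for }d\ge3 .
\]
The function $\omega$ is non-increasing, and $\omega(d)\le8/(3d)$ for all $d$.

\begin{restatable}{lemma}{lemresistance}\label{lem:resistance}
For any two distinct vertices $u,v$ of a graph, $1+R_{uv}\le\sum_x\omega(d_x)$.
\end{restatable}

We can now state the general bounds. Here $C^{(t)}_{xw}$ denotes the commute time in the static graph $G^{(t)}$.

\begin{restatable}{theorem}{thmgeneral}\label{thm:general}
Let $\calG$ be admissible and let $Z=\sum_x1/\pi(x)$. For the lazy walk, and for the simple walk if no graph in $\calG$ is bipartite:
\begin{enumerate}\itemsep0pt
\item[1.] $\tmix(\calG)=O(Z)$,
\item[2.] $\bigl|p^{[0,t]}_{u,v}/\pi(v)-1\bigr|\lesssim\min\bigl\{Z/t,\ 1/(\pi_*\sqrt t)\bigr\}$ for all $u,v\in V$ and $t\ge1$.
\end{enumerate}
For the simple walk on any admissible $\calG$:
\begin{enumerate}
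\item[3.] $\Ev_u\tau_w\le\frac{13}{7}\bigl(1+\max_{t,x}C^{(t)}_{xw}\bigr)\le5Z$ for all $u,w\in V$.
\end{enumerate}
The lazy walk satisfies part 3 with both bounds doubled.
\end{restatable}

The proofs are in Appendix~\ref{app:general}. Part 3 combines the three lemmas. For parts 1 and 2, we write the drop in variance as a Dirichlet form on the bipartite double cover and then adapt the argument of~\cite{SZ}.

\section{Sharp bounds on hitting times based on edge density}\label{sec:sharp}

Call a vertex \emph{heavy} if $\pi(x)>n^{-5/3}$, and \emph{light} otherwise. This classification is the same for all graphs in an admissible sequence. Let $A$ be the set of heavy vertices, and put $N=|A|$ and $L=n-N$. The light vertices have total stationary measure at most $n^{-2/3}$, so $N\ge1$.

Up to lower-order terms, a graph with $2m=\mu N^2$ has commute times at most $K=\mu N^2L$, and $N^2L\le\frac4{27}n^3$. We can therefore afford a hitting time of $K/\mu$. The bound $\frac{13}7K$ of Theorem~\ref{thm:general} consists of $K$ for the steps with $a_t\le1$ and $\frac67K$ for the steps with $a_t>1$. When $\mu$ is close to $1$, we must show that the latter steps are far fewer. The next lemma provides the extra decay.

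\begin{restatable}{lemma}{lemvariance}\label{lem:variance}
In the setting of Lemma~\ref{lem:step}, suppose that $2m\ge\mu N^2$ for some $\mu\in(0,1]$. Then
\[
KD\ge\frac{a-1}{\sigma^2},\qquad\text{where}\quad
\sigma=\frac12\Bigl(\frac1\mu-1\Bigr)+4n^{-1/3}+3K^{-1/4}.
\]
\end{restatable}

By the following estimate, the steps with $a_t>1$ then cost at most $2\sigma K\approx K/\mu-K$, which is what we can afford.

\begin{restatable}{lemma}{lemintegral}\label{lem:integral}
For every $\sigma>0$,
\[
I(\sigma):=\int_1^\infty\frac{dx}{\max\{2x,\ x^2,\ (x-1)/\sigma^2\}}\le\min\Bigl\{\frac67,\ 2\sigma\Bigr\}.
\]
\end{restatable}

This suffices when the degrees do not change. In general, however, $\pi$ determines the degrees only up to a common factor. The adversary could use sparse graphs while $a_t$ is large and dense graphs afterwards. We therefore allow two types of graphs. Write $K(G)=1+\max_{x,y}C_{xy}$.

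\begin{restatable}{lemma}{lemtypes}\label{lem:types}
Let $\mu\in(0,1]$ and $1\le K_2\le K_1$. Suppose that each graph $G$ of an admissible sequence $\calG$ satisfies (i) $K(G)\le K_1$ and $2m\ge\mu N^2$, or (ii) $K(G)\le K_2$. Then the simple walk has
\[
\thit(\calG)\le K_1\min\{2,1/\mu\}+\tfrac67K_2+8K_1n^{-1/3}+6K_1^{3/4}.
\]
\end{restatable}

\begin{restatable}{theorem}{thmsharp}\label{thm:sharp}
The supremum of $\thit(\calG)$ over all admissible sequences on $n$ vertices is $\frac4{27}n^3+O(n^{8/3})$ for the simple walk, and $\frac8{27}n^3+O(n^{8/3})$ for the lazy walk.
\end{restatable}

The proof, given in Appendix~\ref{app:sharp}, distinguishes cases according to the minimum degrees that occur. If one of them is at least $4$, all commute times are small enough for Theorem~\ref{thm:general} to suffice. Otherwise, the only difficulty is a mixture of graphs with leaves and denser graphs. A light vertex that lengthens a path in the former has degree at least $4$ in the latter, where it adds little resistance. This saving pays for the term $\frac67K_2$.

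\section{Lower bounds on cover times}\label{sec:cover}

In this section the walk may be simple or lazy. Let $G$ be a graph with $m$ edges that contains a path $\Gamma=(z_1,\dots,z_{5\ell})$ of vertices of degree two, where $\ell\ge2$. Put $k=\lfloor\sqrt\ell\rfloor$, and define
\[
x_i^0=z_{\ell+i},\quad x_i^1=z_{3\ell+i}\quad(1\le i\le k),\qquad
B_0=\{x_1^0,\dots,x_k^0\},\quad B_1=\{x_1^1,\dots,x_k^1\}.
\]
The dynamic graph arises from $G$ by letting $x_i^0$ and $x_i^1$ exchange places from time to time. The vertex $x_i^0$ remains unvisited if it is on the opposite side whenever the walk enters one of the two sides. The adversary cannot see the walk, so it guesses, independently for each $i$. We first measure how much there is to guess.

Divide the times $0,1,2,\dots$ into \emph{blocks} of $\ell^2$ consecutive times. For $j\ge1$, the \emph{$j$-partition} of a block cuts it into consecutive \emph{pieces} of $\lceil\ell^2/j\rceil$ times, the last possibly shorter. There are at most $j$ pieces. Let $(Y_t)$ be the walk on the static graph $G$, started from $\pi$. The \emph{cost} of a block is $0$ if $Y$ avoids $B_0\cup B_1$ during the block. Otherwise it is the least $j\ge1$ such that no piece of the $j$-partition contains visits to both $B_0$ and $B_1$. The cost is always at most $\ell^2$.

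\begin{restatable}{lemma}{lemcost}\label{lem:cost}
The expected cost of each block is at most $720\,\ell/m$.
\end{restatable}

A block of cost $J$ can be guessed correctly with probability $4^{-J}$. With $k$ independent attempts, one is likely to succeed until the total cost is of order $\log k$, which takes order $(m/\ell)\log\ell$ blocks.

\begin{restatable}{theorem}{thmcover}\label{thm:cover}
There are absolute constants $c,\ell_0>0$ with the following property. Let $G$ have $m$ edges and contain a path of $5\ell$ vertices of degree two, where $\ell\ge\ell_0$. For each of the two walks there is a sequence $\calG$ of graphs isomorphic to $G$, in which every vertex keeps its degree, such that $\tcov(\calG)\ge c\,m\ell\ln\ell$.
\end{restatable}

\begin{corollary}\label{cor:cover}
For both walks, the supremum of $\tcov(\calG)$ over admissible sequences on $n$ vertices is $\Theta(n^3\log n)$. Over sequences of regular graphs, and even over sequences of cycles, it is $\Theta(n^2\log n)$.
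\end{corollary}
\begin{proof}
Theorem~\ref{thm:general} applies to every time shift of $\calG$. By Markov's inequality, a given vertex is therefore missed for $j\lceil20Z\rceil$ steps with probability at most $2^{-j}$. A union bound gives $\tcov(\calG)=O(Z\log n)$. Here $Z\le n^3$, and $Z=n^2$ for regular graphs. For the lower bounds, apply Theorem~\ref{thm:cover} with $\ell=\Theta(n)$ to the cycle and to the lollipop whose clique has $\lfloor n/2\rfloor$ vertices.
\end{proof}

\begin{remark}
A lollipop has $1/\pi_*=2m$. Taking smaller cliques thus shows that the bound $\tcov(\calG)=O(n\log n/\pi_*)$ is tight for every order of magnitude of $1/\pi_*$ between $n$ and $n^2$.
\end{remark}

\appendix

\section{Omitted proofs from Section~\ref{sec:general}}\label{app:general}

\lemstep*
\begin{proof}[Proof of Lemma~\ref{lem:step}]
Since $\langle Pf,g\rangle=\|g\|^2$, expanding the square gives
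\begin{equation}\label{eq:twolayer}
\sum_{x,y}\pi(x)P(x,y)\bigl(f(x)-g(y)\bigr)^2=\|f\|^2+\|g\|^2-2\langle Pf,g\rangle=D .
\end{equation}
Let $h=\sqrt{f^2+g^2}$, so that $h(w)=0$. The plane vectors $(f(x),g(x))$ and $(g(y),f(y))$ have lengths $h(x)$ and $h(y)$. By the triangle inequality,
\[
\bigl(f(x)-g(y)\bigr)^2+\bigl(g(x)-f(y)\bigr)^2\ge\bigl(h(x)-h(y)\bigr)^2 .
\]
The weights $\pi(x)P(x,y)$ are symmetric in $x$ and $y$. Summing against them and using~\eqref{eq:twolayer} gives $D\ge\calE(h,h)$. By~\eqref{eq:dirichlet},
\[
(K-1)D\ge\max_xh(x)^2 .
\]
The right-hand side is at least $\|f\|_\infty^2$. It is also at least $\|h\|^2=2a-D$, which gives $KD\ge2a$. Finally, $a\le\|f\|_\infty\Ev_\pi f\le\|f\|_\infty$.
\end{proof}

\lemsum*
\begin{proof}[Proof of Lemma~\ref{lem:sum}]
By Cauchy--Schwarz, $\Pv_u[\tau_w>t]=\Ev_\pi f_t\le\min\{1,\sqrt{a_t}\}$. If $a_t=0$, this probability and all later ones vanish. If $a_t>0$, then
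\[
\Pv_u[\tau_w>t]\le\psi(a_t)F(a_t)\le(a_t-a_{t+1})F(a_t)\le\int_{a_{t+1}}^{a_t}F(x)\,dx .
\]
Summing over $t\ge0$ proves the lemma.
\end{proof}

\lemresistance*
\begin{proof}[Proof of Lemma~\ref{lem:resistance}]
The case $n=2$ is immediate, so let $n\ge3$. Consider an edge $\{x,z\}$ with $d_x=d$ and $d_z=d'$. Connectivity gives $dd'>1$. Identifying all vertices other than $x$ and $z$ shows that
\[
R_{xz}\ge\Bigl(1+\frac{(d-1)(d'-1)}{d+d'-2}\Bigr)^{-1}=\frac{d+d'-2}{dd'-1}.
\]
This has two consequences:
\begin{align}
R_{xz}&\ge\frac1{d+1}+\frac1{d'+1},\label{eq:edge1}\\
R_{xz}&\ge\frac1d+\frac{(d-1)^2}{d(dd'-1)}\ge\frac1d+\frac4{9(d'+1)}\qquad\text{if }d\ge3.\label{eq:edge2}
\end{align}
The first is the bound of~\cite{CFS}; after clearing denominators it amounts to $(d-d')^2\ge0$. The second uses $(1-1/d)^2\ge4/9$.

Let $\Gamma$ be a shortest path from $u$ to $v$. An edge that is not an edge of $\Gamma$ has at most one endpoint on $\Gamma$. Each such edge $\{x,z\}$ gives credit to its endpoints as follows. If $x$ is an interior vertex of $\Gamma$, then $d_x\ge3$, and the edge gives $1/d_x$ to $x$ and $4/(9(d_z+1))$ to $z$. If neither endpoint is an interior vertex of $\Gamma$, it gives $1/(d_x+1)$ to $x$ and $1/(d_z+1)$ to $z$. By~\eqref{eq:edge1} and~\eqref{eq:edge2}, no edge gives away more than its effective resistance.

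Let $c(x)$ be the total credit of $x$. By the triangle inequality and Foster's theorem,
\[
1+R_{uv}\le1+\sum_{\{x,z\}\in E(\Gamma)}R_{xz}
=n-\sum_{\{x,z\}\in E\setminus E(\Gamma)}R_{xz}\le\sum_x\bigl(1-c(x)\bigr).
\]
It remains to check that $1-c(x)\le\omega(d_x)$ for every $x$.
\begin{itemize}\itemsep0pt
\item If $x$ is an interior vertex of $\Gamma$, then $d_x\ge2$ and $1-c(x)=2/d_x\le\omega(d_x)$.
\item If $x\in\{u,v\}$, then $1-c(x)=2/(d_x+1)\le\omega(d_x)$.
\item If $x\notin\Gamma$, then $x$ is adjacent to $j\le\min\{3,d_x\}$ interior vertices of $\Gamma$, and
\[
1-c(x)=\frac{1+5j/9}{d_x+1}\le\min\Bigl\{1,\frac{8}{3(d_x+1)}\Bigr\}\le\omega(d_x).\qedhere
\]
\end{itemize}
\end{proof}

\thmgeneral*
\begin{proof}[Proof of Theorem~\ref{thm:general}]
We begin with part 3, where we may assume $u\ne w$. Let $K=1+\max_{t,x}C^{(t)}_{xw}$. By Lemma~\ref{lem:step}, we may apply Lemma~\ref{lem:sum} with $\psi(x)=\max\{2x,x^2\}/K$. We have
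\begin{equation}\label{eq:integrals}
\int_0^1\frac{\sqrt x}{2x}\,dx=1,\qquad
\int_1^\infty\frac{dx}{\max\{2x,x^2\}}=\frac{1+\ln2}{2}<\frac67 .
\end{equation}
Hence $\Ev_u\tau_w\le\frac{13}7K$. By Lemma~\ref{lem:resistance}, every graph in the sequence satisfies
\begin{equation}\label{eq:commute}
1+\max_{x,y}C_{xy}\le2m\sum_x\omega(d_x)\le\frac83Z .
\end{equation}
As $\frac{13}7\cdot\frac83<5$, part 3 follows. Lemma~\ref{lem:lazy} gives the statement for the lazy walk.

We turn to parts 1 and 2, and now let $P$ denote the transition matrix of whichever walk is considered. Fix a graph $G$ of the sequence. Let $f\ge0$ satisfy $\Ev_\pi f=1$ and $\eps=\var_\pi f>0$, and put $D=\var_\pi f-\var_\pi Pf=\|f\|^2-\|Pf\|^2$. We define a connected graph $\widehat G$ and a function $h\ge0$ on its vertices such that
\begin{equation}\label{eq:cover}
D\ge\frac1{4m}\sum_{\{x,y\}\in E(\widehat G)}\bigl(h(x)-h(y)\bigr)^2 .
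\end{equation}
For the lazy walk, take $\widehat G=G$ and $h=f$. The eigenvalues of $P$ lie in $[0,1]$, so $D=\langle f,(I-P^2)f\rangle\ge\langle f,(I-P)f\rangle$, which is~\eqref{eq:cover}.

For the simple walk, let $\widehat G$ be the bipartite double cover. It has vertex set $V\times\{0,1\}$, and $(x,0)$ is adjacent to $(y,1)$ whenever $x$ and $y$ are adjacent in $G$. It is connected because $G$ is connected and not bipartite. Put $h(x,0)=f(x)$ and $h(y,1)=Pf(y)$. The computation~\eqref{eq:twolayer} with $g=Pf$ gives~\eqref{eq:cover}.

In both cases $\widehat G$ has minimum degree $\delta$, and the values of $h$ sum to at most $2/\pi_*$. Some vertex has $h\le1$. Since $1+\eps=\|f\|^2\le\|f\|_\infty\le1/\pi_*$, some vertex $y_0$ has $h(y_0)\ge1+\eps$, and $\pi_*\eps\le1$. By Lemma~\ref{lem:resistance}, all resistances in $\widehat G$ are at most $2\sum_{x\in V}\omega(d_x)\le8Z/(3m)$. So~\eqref{eq:dirichlet} and~\eqref{eq:cover} give
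\begin{equation}\label{eq:nash1}
D\ge\frac{\eps^2}{11Z}.
\end{equation}

Next let $U=\{h>1+\eps/2\}$, so that $|U|\le4/(\pi_*\eps)$. If $|U|\le\delta/2$, then $y_0$ has at least $\delta/2$ neighbours outside $U$. In that case $D\ge\delta\eps^2/(32m)=\pi_*\eps^2/16\ge\pi_*^2\eps^3/16$.

If $|U|>\delta/2$, take a shortest path $y_0,\dots,y_r$ from $y_0$ to the complement of $U$. All neighbours of $y_0,\dots,y_{r-2}$ lie in $U$, so $(r-1)\delta\le3|U|$ and hence $r\le5|U|/\delta$. Cauchy--Schwarz along this path gives $D\ge\eps^2/(16mr)\ge\pi_*\eps^2/(40|U|)$. In either case,
\begin{equation}\label{eq:nash2}
D\ge\frac{\pi_*^2\eps^3}{160}.
\end{equation}

By~\eqref{eq:nash1}, \eqref{eq:nash2} and convexity, as long as the variance $\eps$ is positive, each step increases $1/\eps$ by at least $1/(11Z)$ and increases $1/\eps^2$ by at least $\pi_*^2/80$. After $t\ge1$ steps on graphs of $\calG$, taken in any order, the variance is therefore at most
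\[
\eta(t)=\min\Bigl\{\frac{11Z}{t},\ \frac{9}{\pi_*\sqrt t}\Bigr\}.
\]
This proves part 1. For part 2, let $\rho_x=\one_{\{x\}}/\pi(x)$, let $t\ge2$, and put $s=\lfloor t/2\rfloor$. Self-adjointness and Cauchy--Schwarz give
\[
\Bigl|\frac{p^{[0,t]}_{u,v}}{\pi(v)}-1\Bigr|
=\bigl|\bigl\langle P^{(s)}\cdots P^{(1)}\rho_u-1,\ P^{(s+1)}\cdots P^{(t)}\rho_v-1\bigr\rangle\bigr|\le\eta(s).
\]
For $t=1$, the left-hand side is at most $1/\pi_*\le Z$.
\end{proof}

\section{Omitted proofs from Section~\ref{sec:sharp}}\label{app:sharp}

\lemvariance*
\begin{proof}[Proof of Lemma~\ref{lem:variance}]
Let $\nu(x,y)=\pi(x)P(x,y)$. This is the uniform distribution on the $2m$ ordered pairs of adjacent vertices, and both its marginals are $\pi$. Put $\beta=\pi(V\setminus A)\le n^{-2/3}$. For a threshold $\theta\ge0$, define
\[
S=\{f>\theta\},\qquad T=\{g>\theta\},\qquad p=\pi(S),\qquad
\eps(\theta)=\nu\{(x,y):\one_S(x)\ne\one_T(y)\}.
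\]

We first bound the variance $p(1-p)$ of $\one_S$. Each pair has $\nu$-measure at most $1/(\mu N^2)$, so
\[
p-\eps(\theta)-2\beta\le\nu\bigl((S\cap A)\times(T\cap A)\bigr)\le\frac{|S\cap A|\,|T\cap A|}{\mu N^2}.
\]
Taking square roots and using the inequality of arithmetic and geometric means,
\[
\sqrt p\le\frac{|S\cap A|+|T\cap A|}{2N\sqrt\mu}+\sqrt{\eps(\theta)+2\beta}.
\]
The same argument applies to the complements of $S$ and $T$, with $1-p$ in place of $p$. Adding the two inequalities gives
\[
s:=\sqrt p+\sqrt{1-p}\le\mu^{-1/2}+2\sqrt{\eps(\theta)+2\beta}.
\]
By convexity and $s\le\sqrt2$, we have $s^2-1/\mu\le2s(s-\mu^{-1/2})\le4\sqrt2\sqrt{\eps(\theta)+2\beta}$. Since $s^2=1+2\sqrt{p(1-p)}$, it follows that
\begin{equation}\label{eq:level}
\sqrt{\var_\pi\one_S}=\sqrt{p(1-p)}\le\frac12\Bigl(\frac1\mu-1\Bigr)+4\sqrt\beta+3\sqrt{\eps(\theta)}.
\end{equation}

We now integrate over $\theta\in[0,M]$, where $M=\|f\|_\infty$. By the identity in Lemma~\ref{lem:step},
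\[
\int_0^M\eps(\theta)\,d\theta\le\sum_{x,y}\nu(x,y)\,|f(x)-g(y)|\le\sqrt D .
\]
The same lemma gives $M\le\sqrt{KD}$. Hence, by Cauchy--Schwarz,
\[
\int_0^M\sqrt{\eps(\theta)}\,d\theta\le M^{1/2}D^{1/4}\le K^{-1/4}\sqrt{KD}.
\]
The standard deviation is a seminorm and $f=\int_0^M\one_{\{f>\theta\}}\,d\theta$. So~\eqref{eq:level} yields $\sqrt{\var_\pi f}\le\sigma\sqrt{KD}$. The lemma follows because $\var_\pi f=a-(\Ev_\pi f)^2\ge a-1$.
\end{proof}

\lemintegral*
\begin{proof}[Proof of Lemma~\ref{lem:integral}]
The bound $6/7$ follows from~\eqref{eq:integrals}, so we may assume $\sigma\le3/7$. Split the range at $1+2\sigma^2$ and at $\sigma^{-2}$, which is the larger of the two points. On the three resulting intervals, bound the maximum from below by $2x$, $(x-1)/\sigma^2$ and $x^2$, respectively. This gives
\[
I(\sigma)\le\sigma^2+\sigma^2\ln\frac{1-\sigma^2}{2\sigma^4}+\sigma^2\le\sigma\chi(\sigma),
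\qquad\text{where}\quad
\chi(\sigma)=\sigma\Bigl(2-\ln2-\sigma^2+4\ln\frac1\sigma\Bigr).
\]
The derivative $\chi'(\sigma)=4\ln(1/\sigma)-2-\ln2-3\sigma^2$ is decreasing, and $\chi'(3/7)>0.14$. Thus $\chi$ is increasing on $(0,3/7]$, and $\chi(\sigma)\le\chi(3/7)<1.94$.
\end{proof}

\lemtypes*
\begin{proof}[Proof of Lemma~\ref{lem:types}]
Fix $u\neq w$, and let $\sigma$ be as in Lemma~\ref{lem:variance} with $K=K_1$. Define
\[
\psi_1(x)=\frac{\max\{2x,\ x^2,\ (x-1)/\sigma^2\}}{K_1},\qquad
\psi_2(x)=\frac{\max\{2x,\ x^2\}}{K_2},\qquad \psi=\min\{\psi_1,\psi_2\}.
\]
By Lemmas~\ref{lem:step} and~\ref{lem:variance}, a step on a graph of type (i) decreases $a_t$ by at least $\psi_1(a_t)$. A step on a graph of type (ii) decreases it by at least $\psi_2(a_t)$.

The function $\psi$ is increasing, and it equals $2x/K_1$ on $(0,1]$ because $K_2\le K_1$. So Lemma~\ref{lem:sum} applies. On $[1,\infty)$ we use $1/\psi\le1/\psi_1+1/\psi_2$. Together with~\eqref{eq:integrals}, this gives
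\[
\Ev_u\tau_w\le K_1\bigl(1+I(\sigma)\bigr)+\tfrac67K_2 .
\]
By Lemma~\ref{lem:integral}, $1+I(\sigma)\le\min\{2,1+2\sigma\}\le\min\{2,1/\mu\}+8n^{-1/3}+6K_1^{-1/4}$.
\end{proof}

\thmsharp*
\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For the lower bound, take the static lollipop whose clique has $q=\lfloor2n/3\rfloor$ vertices. The expected time for the simple walk to cross a bridge is one more than twice the number of edges on the starting side~\cite[Lemma~5.1]{AF}. Reaching the end of the path therefore takes at least $q(q-1)(n-q)=\frac4{27}n^3-O(n^2)$ steps in expectation. The lazy walk takes twice as long.

For the upper bound, Lemma~\ref{lem:lazy} lets us consider only the simple walk. Since $N+L=n$, we have $N^2L\le\frac4{27}n^3$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
\thit(\calG)\le N^2L+O(n^{8/3}).
\end{equation}

We record two estimates for every graph $G$ in $\calG$. Of the $2m\le n^2$ ordered pairs of adjacent vertices, a fraction at most $2n^{-2/3}$ contain a light vertex. Hence
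\begin{equation}\label{eq:edges}
2m\le N^2+2n^{4/3}.
\end{equation}
A heavy vertex $x$ has $2m\,\omega(d_x)\le8/(3\pi(x))\le3n^{5/3}$, so~\eqref{eq:commute} gives
\begin{equation}\label{eq:K}
K(G)\le2m\sum_{x\notin A}\omega(d_x)+3n^{8/3}.
\end{equation}
One of the following three cases must occur.

\medskip
\textbf{Case 1: some graph has minimum degree at least $4$.}
Let that graph have $m'$ edges. We claim that every graph $G$ in $\calG$ satisfies
\[
2m\,\omega(\delta)\le\tfrac8{15}\bigl(N^2+2n^{4/3}\bigr).
\]
If $\delta\ge4$, this follows from~\eqref{eq:edges} and $\omega(4)=8/15$. If $\delta\le3$, then $m\le\delta m'/4$ by~\eqref{eq:scale}, and $\delta\omega(\delta)\le2$. So $2m\,\omega(\delta)\le\frac12\cdot2m'$, and the claim follows from~\eqref{eq:edges} for $m'$.

By~\eqref{eq:K}, every graph thus has $K(G)\le\frac8{15}N^2L+O(n^{8/3})$. Since $\frac{13}7\cdot\frac8{15}=\frac{104}{105}<1$, Theorem~\ref{thm:general} gives~\eqref{eq:goal}.

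\medskip
\textbf{Case 2: all graphs have the same minimum degree.}
By~\eqref{eq:scale} they have the same number $m$ of edges. Put $\mu=\min\{1,2m/N^2\}$, so that $\mu N^2\le2m\le\mu N^2+2n^{4/3}$ by~\eqref{eq:edges}. By~\eqref{eq:K} and $\omega\le1$, every graph is of type (i) in Lemma~\ref{lem:types} with $K_1=\mu N^2L+5n^{8/3}$. We have $K_1=O(n^3)$ and $K_1\min\{2,1/\mu\}\le N^2L+10n^{8/3}$. So that lemma, with $K_2=1$, gives~\eqref{eq:goal}.

\medskip
\textbf{Case 3: all minimum degrees lie in $\{1,2,3\}$, and at least two values occur.}
Let $b(x)=\pi(x)/\pi_*$. By~\eqref{eq:scale}, $\delta b(x)$ is an integer for two coprime values of $\delta$, so $b(x)$ is a positive integer. Let $L_1$ and $L_2$ be the numbers of light vertices with $b(x)=1$ and with $b(x)\ge2$, so that $L_1+L_2=L$. Put
\[
\mu=\min\Bigl\{1,\frac{2}{\pi_*N^2}\Bigr\},\qquad
K_1=\mu N^2\Bigl(L_1+\frac47L_2\Bigr)+5n^{8/3},\qquad
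K_2=\frac12\mu N^2L_2+5n^{8/3}.
\]
Then $1\le K_2\le K_1=O(n^3)$. Some graph has $\delta\ge2$, so~\eqref{eq:scale} and~\eqref{eq:edges} give
\begin{equation}\label{eq:mu}
\mu N^2\le2/\pi_*\le\mu N^2+2n^{4/3}.
\end{equation}

Consider a graph with $\delta\in\{2,3\}$. It has $2m=\delta/\pi_*\ge\mu N^2$, and
\[
2m\,\omega(d_x)=\frac2{\pi_*}\cdot\frac\delta2\,\omega\bigl(\delta b(x)\bigr).
\]
The factor $\frac\delta2\omega(\delta b(x))$ equals $1$ if $b(x)=1$. If $b(x)\ge2$, it is at most $\max\{\omega(4),\frac32\omega(6)\}=\frac47$. By~\eqref{eq:K} and~\eqref{eq:mu}, $K(G)\le K_1$, so the graph is of type (i).

Now consider a graph with $\delta=1$, so that $2m=1/\pi_*$ and $d_x=b(x)$. The interior vertices of a shortest path have degree at least two, so at most $L_2$ of them are light. The degrees along the path sum to at most $3n$, and a heavy vertex has degree more than $2mn^{-5/3}$. So the path has at most $3n^{8/3}/(2m)$ heavy vertices. Bounding resistance by distance and using~\eqref{eq:mu}, we get
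\[
K(G)\le1+2m(L_2+1)+3n^{8/3}\le\tfrac12\mu N^2L_2+n^{7/3}+n^2+3n^{8/3}\le K_2 .
\]
So this graph is of type (ii). Lemma~\ref{lem:types} now yields
\[
\thit(\calG)\le N^2\Bigl(L_1+\frac47L_2\Bigr)+\frac67\cdot\frac12N^2L_2+O(n^{8/3})=N^2L+O(n^{8/3}).\qedhere
\]
\end{proof}

\section{Omitted proofs from Section~\ref{sec:cover}}\label{app:cover}

\lemcost*
\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Let $B=B_0\cup B_1$. Suppose the walk is in $B$. Until it has moved $\ell$ positions away along $\Gamma$, it stays on $\Gamma$, and its index is a martingale with increments bounded by $1$. By the maximal Azuma--Hoeffding inequality, it moves that far within $s\ge1$ steps with probability at most
\begin{equation}\label{eq:azuma}
2\exp\bigl(-\ell^2/(2s)\bigr).
\end{equation}
It must move that far in order to leave $\Gamma$, or to pass between $B_0$ and $B_1$.

Fix a block, let $J$ be its cost, and let $q=\Pv[J>0]$ be the probability that $Y$ visits $B$ during the block. Apply~\eqref{eq:azuma} with $s=\lfloor\ell^2/4\rfloor$ at the first such visit. With conditional probability at least $1-2e^{-2}>1/2$, the walk then spends at least $\ell^2/4$ times on $\Gamma$, all within this block and the next. Since $Y$ is stationary and $\pi(\Gamma)=5\ell/m$,
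\[
\frac q2\cdot\frac{\ell^2}4\le2\ell^2\cdot\frac{5\ell}m,\qquad\text{that is,}\qquad q\le\frac{80\ell}{m}.
\]

If $J>j\ge1$, then some piece of the $j$-partition contains visits to both $B_0$ and $B_1$. A given piece contains a visit to $B$ with probability at most $q$, and fewer than $\ell^2/j$ steps of the piece remain after the first such visit. The strong Markov property and~\eqref{eq:azuma} give $\Pv[J>j]\le2jq\,e^{-j/2}$. As $\sum_{j\ge1}je^{-j/2}<4$, we conclude that $\Ev J=\sum_{j\ge0}\Pv[J>j]\le9q\le720\,\ell/m$.
\end{proof}

\thmcover*
\begin{proof}[Proof of Theorem~\ref{thm:cover}]
We construct a random sequence and fix one realisation at the end. We consider the first $r$ blocks, that is, the times $0\le t<T$, where
\[
r=\Bigl\lfloor\frac{m\ln\ell}{20000\,\ell}\Bigr\rfloor,\qquad T=r\ell^2 .
\]
Since $m\ge5\ell$, we have $T=\Omega(m\ell\ln\ell)$ when $\ell_0$ is large enough.

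\medskip
\textbf{The sequence.}
We define bits $\zeta_i(t)$ for $1\le i\le k$ and $t\ge0$, independently of $Y$. For each $i$ and each block, independently, choose an integer $j\ge1$ with probability $2^{-j}$. Give each piece of the $j$-partition an independent fair bit, and let $\zeta_i(t)$ be the bit of the piece containing $t$.

Let $\varphi_t$ be the permutation of $V$ that exchanges $x_i^0$ and $x_i^1$ for each $i$ with $\zeta_i(t)=1$, and fixes all other vertices. Put $G^{(t+1)}=\varphi_t(G)$. Only vertices of degree two are exchanged, so every vertex keeps its degree.

\medskip
\textbf{Coupling with the static walk.}
Set $X_0=\varphi_0(Y_0)$. As long as $X_t=\varphi_t(Y_t)$, set $X_{t+1}=\varphi_t(Y_{t+1})$, which is a step of the walk on $G^{(t+1)}$. From the first time at which $X_t\ne\varphi_t(Y_t)$, let $X$ continue on the sequence with fresh randomness. Given the bits, $X$ is then the walk on $\{G^{(t)}\}$ started from $\pi$.

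The coupling can first fail at time $t\ge1$ only if, for some $i$, we have $\zeta_i(t)\ne\zeta_i(t-1)$ and $Y_t\in\{x_i^0,x_i^1\}$. The bit $\zeta_i$ changes only at the start of a piece, and the expected number of pieces in a block is at most $\sum_jj2^{-j}=2$. Moreover, $Y$ is independent of the bits, and $\Pv[Y_t\in\{x_i^0,x_i^1\}]=2/m$. So the coupling fails before time $T$ with probability at most
\[
k\cdot2r\cdot\frac2m\le\frac{\ln\ell}{\sqrt\ell}.
\]

\medskip
\textbf{An unvisited vertex.}
Say that $i$ \emph{escapes} if $Y_t\notin B_{\zeta_i(t)}$ for all $t<T$. We have $\varphi_t(Y_t)=x_i^0$ exactly when $Y_t=x_i^{\zeta_i(t)}$. So if $i$ escapes and the coupling does not fail, then $X$ does not visit $x_i^0$ before time $T$.

Condition on $Y$, which determines the costs $J_1,\dots,J_r$ of the blocks. A block of cost $0$ imposes no condition on $\zeta_i$. In a block of cost $J\ge1$, each piece of the $J$-partition has a bit $b$ such that $Y$ avoids $B_b$ throughout that piece. The process $\zeta_i$ chooses this partition with probability $2^{-J}$, and it then chooses such a bit on every piece with probability at least $2^{-J}$. Hence, given $Y$, the indices $i$ escape independently, each with probability at least $4^{-(J_1+\dots+J_r)}$.

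By Lemma~\ref{lem:cost} and Markov's inequality, with probability at least $3/4$ we have
\[
J_1+\dots+J_r\le\frac{2880\,r\ell}{m}\le0.144\ln\ell,
\]
and then $4^{-(J_1+\dots+J_r)}\ge\ell^{-1/4}$. Altogether, if $\ell_0$ is large enough,
\[
\Pv\bigl[\max_w\tau_w\ge T\bigr]\ge\frac34-\exp\bigl(-k\ell^{-1/4}\bigr)-\frac{\ln\ell}{\sqrt\ell}\ge\frac12 .
\]
This probability is an average over the bits and the starting vertex. It is therefore at least $1/2$ for some fixed choice of both. The corresponding deterministic sequence $\calG$ has $\tcov(\calG)\ge T/2$.
\end{proof}

\end{document}
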